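\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\renewcommand{\AA}{\mathbf{A}}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\Zl}{\ZZ_\ell}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\AJ}{AJ}
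\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Euler systems for GSp(4) by counting lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Loeffler, Skinner and Zerbes that the Lemma--Eisenstein classes form an Euler system for $\GSp_4$. The tame norm relation is deduced from Shimura's Hecke series and a telescoping sum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most of the work in building an Euler system goes into its norm relations. Loeffler, Skinner and Zerbes \cite{LSZ} built one for the spin Galois representation of a cohomological cusp form $\Pi$ on $G=\GSp_4$. Following Lemma \cite{Lem}, they push forward products of Eisenstein classes from the subgroup $H=\GL_2\times_{\GL_1}\GL_2$. Their main result \cite[Theorem 10.5.4]{LSZ} has two parts. If $\Pi$ is ordinary at $p$, the resulting classes, for all the available Tate twists, come from one integral Iwasawa cohomology class over each field $\QQ(\zeta_{Mp^\infty})$. As $M$ varies, these Iwasawa classes satisfy the Euler system relation.

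We give a new proof of this result, which is Theorem \ref{thm:main} below. It concerns the same classes, with the same lattice and the same Euler factor, and it covers all the weights and primes $p$ allowed in \cite{LSZ}.

The original proof of the tame norm relation uses Bessel models, a zeta integral, and a multiplicity one theorem of Kato, Murase and Sugano. It also needs the structure of the space of Eisenstein symbols as a representation, a separate argument in low weights, and a torsion-freeness statement in order to return to integral coefficients. Loeffler \cite{Loe2} shortened the local calculation by using Gejima's formula for Shintani functions, which again rests on multiplicity one. The work closest to ours is that of Shah \cite{Sha}, who removed multiplicity one and was the first to prove a tame relation in terms of Hecke operators on the Siegel threefold. He decomposes the Hecke polynomial into cosets by means of affine Schubert cells, sorts these into $H$-orbits, and checks a trace criterion on each orbit. Cai, Fan and Lai \cite{CFL} treat many other pairs by the relative Satake isomorphism, but their method excludes this one. The relations at $p$ and the interpolation have been placed in a general setting in \cite{Loe1,LRZ}.

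The present proof uses no smooth representation theory, and it never decomposes the Hecke polynomial into cosets. The Euler factor enters only through Shimura's formula for the generating series of all Hecke operators of $\ell$-power degree. That series sums over \emph{all} symplectic sublattices, which makes it easy to evaluate.

\subsection*{Outline of the paper}

\subsubsection*{Construction of the classes}
Let $\cX$ be the variety of orthogonal decompositions of symplectic $4$-space into two planes, with a vector marked in each plane. In \S\ref{sect:theta} we use Siegel units to attach a cohomology class on the Siegel threefold to any compactly supported equivariant function on the adelic points of $\cX$. The construction is integral and commutes with traces and Hecke operators. Maps of this kind are the ``motivic theta series'' of \cite{CFL}; see also \cite{Col} for $\GL_2$. We let the functions take values in the coefficient module, which builds Soul\'e's twisting into the map. Weights and Tate twists then need no separate machinery.

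\subsubsection*{Norm relations and interpolation}
It remains to prove three pointwise statements about functions on $\cX(\Ql)$. All three are expressed through a single invariant $t\in\Ql/\Zl$.

The tame relation is Proposition \ref{prop:tame}, and its proof is the main new point. We apply Shimura's series to the proposed test function. The resulting sum over lattices either cancels or telescopes. The idea of using such a series in place of a uniqueness theorem comes from Piatetski-Shapiro and Rallis \cite{PSR}, and the calculation is close in spirit to Andrianov's \cite{And}.

The relation at $p$ is Proposition \ref{prop:wild}. It says that $U'(p)$ replaces $t$ by $pt$, as for the modular symbols of \cite{MSD}. The interpolation of twists comes from the congruence in Lemma \ref{lem:cong}; this adapts the arguments of \cite{KLZ} and \cite[\S\S4.4, 9.5]{LSZ}.

\medskip
Besides Shimura's formula, standard facts about \'etale cohomology and algebraic representations, and the definition of Siegel units, we quote two things. Kings' theorem identifies our classes with those of \cite{LSZ}, and known results on the cohomology of Siegel threefolds define the Galois representation. From \cite{LSZ} we take only definitions and conventions.

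\section{General notation}

\begin{itemize}
\item Vectors are rows, with standard basis $e_1,\dots,e_4$. The alternating form has $\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1$, and the \emph{standard planes}, spanned by $e_1,e_4$ and by $e_2,e_3$, are orthogonal. The group $G=\GSp_4$ acts on the right, with multiplier $\mu$. The subgroup preserving each standard plane is $H$.

\item We put
\[
n(u,y,z)=\left(\begin{smallmatrix}1&&u&y\\&1&z&u\\&&1&\\&&&1\end{smallmatrix}\right),\qquad \eta(u)=n(u,0,0),\qquad \lambda(s)=\diag(s,s,1,1).
\]
Thus $\lambda(s)\eta(u)\lambda(s)^{-1}=\eta(su)$. The elements of $G$ fixing $e_3$ and $e_4$ are the $\lambda(s)n(u,y,z)$. Those with $u=0$ form a subgroup $Q$ of $H$.

\item Let $R$ be $\Zl$, $\Ql$ or a ring of finite adeles. We write $\cX(R)$ for the set of $x=(V_1,V_2,v_1,v_2)$, where $R^4=V_1\oplus V_2$ is an orthogonal decomposition into planes and $v_i\in V_i$. For $v\in R^4$, let $[v]$ be the point given by the standard planes and the two components of $v$. Every point has the form $[v]g$ with $g\in G(R)$, and the only relations are $[vh]g=[v]hg$ for $h\in H(R)$.

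\item Let $v_0=e_3+e_4$ and $x_0=[v_0]$, so that $(v_1,v_2)=(e_4,e_3)$ at $x_0$. The stabiliser of $x_0$ is $Q$. The orbit $\cX^\circ(\Ql)=x_0G(\Ql)$ is the dense open set where $v_1$ and $v_2$ are both non-zero.

\item Group elements act on functions by $(g\Phi)(x)=g\cdot\Phi(xg)$, with the trivial action on scalar values. For open compact subgroups $U_1\subseteq U$ we write $\Tr_{U_1}^U=\sum_{u\in U/U_1}u$. The Hecke operator $[UgU]$ is $\sum_{\gamma\in UgU/U}\gamma$. We put $U[N]=\{u\in U:\mu(u)\equiv1\bmod N\}$.

\item We write $\ch(A)$ for the characteristic function of a set $A$. The symbol $\one(\dots)$ is $1$ if the enclosed statement holds and $0$ otherwise.
\end{itemize}

\section{Preliminaries I: Local identities}\label{sect:local}

In this section $\ell$ is any prime, $K=G(\Zl)$, and functions are scalar-valued.

\subsection{An invariant}

Let $\Omega\subset\cX^\circ(\Ql)$ be the set of points at which $v_1,v_2$ lie in $\Zl^4$ and are linearly independent modulo $\ell$.

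\begin{lemma}\label{lem:t}
Every $x\in\Omega$ can be written as $x_0\eta(u)k$ with $k\in\Sp_4(\Zl)$. The class $t(x)$ of $u$ in $\Ql/\Zl$ depends only on $x$, and $t(xk')=\mu(k')^{-1}t(x)$ for $k'\in K$.
\end{lemma}

\begin{proof}
The orthogonal pair $v_1,v_2$ extends to a symplectic basis of $\Zl^4$. After acting by $\Sp_4(\Zl)$ we may therefore assume $(v_1,v_2)=(e_4,e_3)$. Then $x=x_0g$ with $g$ fixing $e_3$ and $e_4$, so $x=x_0\eta(u)$ for a unique $u\in\Ql$. An element of $K$ fixing $e_3$ and $e_4$ has the form $\lambda(s)n(u',y,z)$ with $s\in\Zl^\times$ and $u',y,z\in\Zl$. It has multiplier $s$, and it sends $x_0\eta(u)$ to $x_0\eta(s^{-1}u+u')$. Both remaining assertions follow.
\end{proof}

In particular the fibres of $t$ are compact and open. We extend functions on $\Omega$ by zero to $\cX(\Ql)$.

\subsection{The tame identity}

Let $T',T_1',R'$ be the Hecke operators of level $K$ attached to the inverses of $\diag(1,1,\ell,\ell)$, $\diag(1,\ell,\ell,\ell^2)$ and $\diag(\ell,\ell,\ell,\ell)$. The spin Hecke polynomial is
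\[
\cP'_\ell(X)=1-T'X+\ell\big(T_1'+(\ell^2+1)R'\big)X^2-\ell^3T'R'X^3+\ell^6R'^2X^4 .
\]
Let $T'(\ell^k)$ be the sum of the distinct operators $[Kg^{-1}K]$ with $g$ integral and $\mu(g)\in\ell^k\Zl^\times$. Shimura's formula \cite[Theorem 2]{Shi}, transported by the involution $g\mapsto g^{-1}$ of the commutative Hecke algebra, reads
\begin{equation}\label{eq:shimura}
\cP'_\ell(X)\sum_{k\ge0}T'(\ell^k)X^k=1-\ell^2R'X^2 .
\end{equation}

Define
\[
\Phi^{\sph}=\ch(\cX(\Zl)),\qquad \Phi^{\tame}=\one(t=0)-\one(t=1/\ell).
\]
These are invariant under $K$ and $K[\ell]$ respectively. By Lemma \ref{lem:t},
\[
\Tr_{K[\ell]}^K\Phi^{\tame}=\ell\Psi,\qquad\text{where }\Psi=\psi\circ t\ \text{ and }\ \psi(u)=\one(u=0)-\ell^{-1}\one(\ell u=0).
\]
The function $\psi$ on $\Ql/\Zl$ is even and has two evident properties:
\begin{equation}\label{eq:psi}
\sum_{i=0}^{\ell-1}\psi(u+i/\ell)=0,\qquad\qquad \sum_{i\ge0}\ell^{-i}\psi(\ell^iu)=\one(u=0).
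\end{equation}
The second is a telescoping series of real numbers.

\begin{lemma}\label{lem:count}
At every point of $\cX^\circ(\Ql)$ we have
\[
\sum_{k\ge0}\ell^{-k}\,T'(\ell^k)\Psi=(1-R')\Phi^{\sph},
\]
and the series converges absolutely.
\end{lemma}

\begin{proof}
We regard a $K$-invariant function of $x_0g$ as a function of the lattice $L=\Zl^4g^{-1}$. We say that $L$ has \emph{level} $k$ if it is self-dual for $\ell^{-k}\langle\ ,\ \rangle$. Since $\lambda(\ell)$ fixes $x_0$, it is enough to evaluate both sides at a lattice $L$ of level $0$. Then $T'(\ell^k)$ sums over all sublattices of $L$ of level $k$, and $R'$ replaces $L$ by $\ell L$.

Call $L$ \emph{split} if it is the sum of its intersections with the standard planes. Then $\Phi^{\sph}(L)=1$ exactly when $L$ is split and contains $e_3$ and $e_4$. If $L$ does not contain both vectors, the two sides vanish, so we assume that it does. The right-hand side is then
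\begin{equation}\label{eq:rhs}
\one(\text{$L$ is split, and $e_3,e_4$ are not both in $\ell L$}).
\end{equation}

Put $A=\Zl e_3+\Zl e_4$ and $W=\Ql e_3+\Ql e_4$. The set $\Omega$ corresponds to the lattices $L'$ with $L'\cap W=A$. By self-duality, those of level $k$ are spanned by $A$ and two vectors
\[
\ell^ke_1+ue_3+ye_4,\qquad \ell^ke_2+ze_3+ue_4,
\]
for a unique triple $(u,y,z)\in(\Ql/\Zl)^3$. This lattice is $\Zl^4\,n(u,y,z)\lambda(\ell^k)$, so it has $t=-u$. Let $S_k$ be the set of triples for which it is contained in $L$. The left-hand side of the lemma is
\begin{equation}\label{eq:lhs}
\sum_{k\ge0}\ell^{-k}\sum_{(u,y,z)\in S_k}\psi(u).
\end{equation}
Let $C=(L\cap W)/A$, a finite subgroup of $(\Ql/\Zl)^2$. Each $S_k$ is either empty or a coset of the finite group
\[
\Gamma=\{(u,y,z):(u,y)\in C,\ (z,u)\in C\}.
\]
This proves absolute convergence.

\emph{Suppose that both coordinate projections of $C$ are non-zero.} Then both contain $1/\ell$, so $\Gamma$ has an element with $u=1/\ell$. As $S_k$ is stable under translation by this element, the first identity in \eqref{eq:psi} shows that every inner sum in \eqref{eq:lhs} vanishes. The quantity \eqref{eq:rhs} also vanishes: if $L$ is split, then $C$ is the product of its projections, so $e_3,e_4\in\ell L$.

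\emph{Suppose that one projection is zero.} Interchanging the standard planes if necessary, we have $L\cap W=\Zl e_3+\ell^{-j}\Zl e_4$ for some $j\ge0$. By self-duality $L$ has a basis
\[
e_3,\qquad \ell^{-j}e_4,\qquad \ell^je_1+se_3+y_0e_4,\qquad e_2+z_0e_3+\ell^{-j}se_4,
\]
with $s,y_0,z_0\in\Ql$. It is split if and only if $s\in\Zl$, and $e_3\notin\ell L$. So \eqref{eq:rhs} equals $\one(s\in\Zl)$. The set $S_k$ is empty for $k<j$. For $k\ge j$ it is given by
\[
u\in\ell^{k-j}s+\Zl,\qquad y\in\ell^{k-j}y_0+\ell^{-j}\Zl,\qquad z\in\ell^kz_0+\Zl ,
\]
and so has $\ell^j$ elements, all with the same $u$. Hence \eqref{eq:lhs} equals $\sum_{k\ge j}\ell^{j-k}\psi(\ell^{k-j}s)$. By the second identity in \eqref{eq:psi}, this is $\one(s\in\Zl)$.
\end{proof}

\begin{proposition}\label{prop:tame}
We have $\Tr_{K[\ell]}^K\Phi^{\tame}=\ell\,\cP'_\ell(\ell^{-1})\,\Phi^{\sph}$.
\end{proposition}

\begin{proof}
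Apply $\cP'_\ell(\ell^{-1})$, which is a finite linear combination of translations, to Lemma \ref{lem:count}, and use \eqref{eq:shimura}. We find that $\Psi-\cP'_\ell(\ell^{-1})\Phi^{\sph}$ is killed by $1-R'$ on $\cX^\circ(\Ql)$. In other words, it is unchanged there when $(v_1,v_2)$ is multiplied by $\ell^{-1}$. It has compact support in $\cX(\Ql)$, so it vanishes on $\cX^\circ(\Ql)$. It is locally constant, so it vanishes everywhere.
\end{proof}

\subsection{Deeper levels}

Let $K_1\subset K$ be the subgroup fixing $e_3$ and $e_4$ modulo $\ell$. Let $\Omega_1\subset\Omega$ be the set where $(v_1,v_2)\equiv(e_4,e_3)\bmod\ell$. For $m\ge0$ put
\[
\Phi_m=\ch\{x\in\Omega_1:t(x)=\ell^{-m}\}=\ch\big(x_0\eta(\ell^{-m})K_1[\ell^m]\big).
\]
Let $\tau=\lambda(\ell)$, and let $U'(\ell)$ be the Hecke operator of $\tau^{-1}$ at level $K_1[\ell^m]$. By the Iwahori factorisation it equals $\sum_{\bar n}\bar n\tau^{-1}$ for every $m$. Here $\bar n=\left(\begin{smallmatrix}I&0\\ *&I\end{smallmatrix}\right)$ runs over the elements of $K_1$ of this block form, taken modulo $\ell^2$.

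\begin{proposition}\label{prop:wild}
The trace of $\Phi_{m+1}$ from $K_1[\ell^{m+1}]$ to $K_1[\ell^m]$ is $U'(\ell)\Phi_m$ if $m\ge1$, and $(U'(\ell)-1)\Phi_0$ if $m=0$.
\end{proposition}

\begin{proof}
Since $\Omega_1\tau\bar n^{-1}\subseteq\Omega_1$, the function $U'(\ell)\Phi_m$ is supported on $\Omega_1$. It is invariant under $K_1\cap\Sp_4(\Zl)$, so it is determined by its values at the points $x=x_0\eta(u)$. For such a point, $x\bar n\tau^{-1}$ lies in $\Omega_1$ only if $\bar n\equiv1\bmod\ell^2$, and $x\tau^{-1}=x_0\eta(\ell u)$. Therefore
\[
U'(\ell)\Phi_m=\ch\{x\in\Omega_1:\ell\,t(x)=\ell^{-m}\}.
\]
The non-zero solutions of $\ell u=\ell^{-m}$ in $\Ql/\Zl$ are permuted simply transitively by $K_1[\ell^m]/K_1[\ell^{m+1}]$, and they include $\ell^{-m-1}$. Zero is a solution only when $m=0$.
\end{proof}

\section{Preliminaries II: Algebraic representations}\label{sect:alg}

From now on we fix a prime $p$ and integers $a\ge0$ and $0\le r\le b$. The symbols $K_1$, $\Phi_m$ and $\tau$ refer to $\ell=p$.

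Let $D^{0,1}$ be the space of row vectors over $\Qp$, with the left action $g\cdot v=vg^{-1}$. Let $D^{1,0}$ be the five-dimensional summand of $\bigwedge^2D^{0,1}$. Let $D^{a,b}$ be the irreducible quotient of $\Sym^aD^{1,0}\otimes\Sym^bD^{0,1}$ with highest weight vector $(e_4\wedge e_3)^ae_4^b$. We write the quotient map as a product, the Cartan product.

Let $D\subset D^{a,b}$ be the largest $G_{\Zp}$-stable lattice in which this vector is primitive. These lattices are the modules induced from characters of a Borel subgroup \cite[II.2, II.8]{Jan}. In that model the Cartan product is multiplication of functions on $G_{\Zp}$, so products of integral vectors are integral. The element $\tau^{-1}$ acts on each weight space by a non-negative power of $p$, so it preserves $D$.

For $x\in\cX(\Qp)$, choose bases $y_i,y_i'$ of $V_i$ with $\langle y_i,y_i'\rangle=1$, and put $\omega(x)=y_1\wedge y_1'-y_2\wedge y_2'\in D^{1,0}$. For $0\le q\le a$ define
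\[
f_q(x)=v_1^{\,b-r}\,v_2^{\,r}\,(v_1\wedge v_2)^{a-q}\,\omega(x)^q\in D^{a,b}.
\]
Then
\begin{equation}\label{eq:fq}
f_q(xg)=\mu(g)^{-q}\,g^{-1}\cdot f_q(x)\qquad(g\in G(\Qp)).
\end{equation}

\begin{lemma}\label{lem:cong}
On the support of $\Phi_m$, the function $p^{mq}f_q$ takes values in $D$, and it is congruent to $(-2)^qf_0$ modulo $p^mD$.
\end{lemma}

\begin{proof}
By \eqref{eq:fq} and Lemma \ref{lem:t}, it suffices to check this at $x=x_0\eta(p^{-m})$. There
\[
p^m\omega(x)=p^m(e_1\wedge e_4-e_2\wedge e_3)-2\,e_4\wedge e_3\equiv-2\,v_1\wedge v_2 \pmod{p^m}.\qedhere
\]
\end{proof}

\section{Modular varieties and Eisenstein classes}\label{sect:theta}

\subsection{Modular varieties}

We use the $\QQ$-models of \cite[\S5]{LSZ}. At infinite level, $Y_G$ classifies polarised abelian surfaces up to isogeny whose adelic Tate module is identified with the space of row vectors, and $G(\AA_f)$ acts on the right. The same description gives $Y_H$, the modular curve, and the map $\iota:Y_H\to Y_G$. The Weil pairing gives a compatible system $\zeta=(\zeta_N)$ of primitive roots of unity on $Y_G$, and
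\begin{equation}\label{eq:weil}
g^*\zeta=\zeta^{1/\nu(g)},\qquad\text{where }\nu(g)=\mu(g)\|\mu(g)\|\in\widehat\ZZ^\times .
\end{equation}

We fix the following data.
\begin{itemize}
\item A finite set of primes $S\not\ni p$, and an open compact subgroup $K_S\subset G(\QQ_S)$ such that $K_S\times\prod_{\ell\notin S}G(\Zl)$ acts freely on $Y_G$.
\item A $\ZZ$-valued Schwartz function $\phi_S$ on $\QQ_S^4$, and an open subgroup $W_S\subseteq K_S\cap H(\QQ_S)$ fixing it.
\item Integers $c_1,c_2>1$ prime to $6p$ and to the primes in $S$.
\end{itemize}
Let $\Sigma$ consist of $S$ and the primes dividing $c_1c_2$, and let $\AA$ be the ring of finite adeles away from $\Sigma$. Below, $U$ is always an open subgroup of $\prod_{\ell\notin\Sigma}G(\Zl)$, and $V$ is an open compact subgroup of $H(\AA)$ contained in a $G(\AA)$-conjugate of such a $U$. We write $Y_G(U)$ and $Y_H(V)$ for the varieties of these levels away from $\Sigma$. Their levels at $S$ are $K_S$ and $W_S$, and their levels at the primes dividing $c_1c_2$ are the groups of integral points.

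All these level groups act freely. So a continuous module $F$ over $U$ or $V$ defines an \'etale sheaf $\underline F$, whose sections are the equivariant $F$-valued functions at infinite level. Cohomology with $\Zp$-coefficients will mean the inverse limit of the cohomology with coefficients modulo $p^n$.

Let $\cM\subset G(\AA)$ be the monoid generated by $\tau^{-1}$ and the elements whose $p$-component lies in $G(\Zp)$. It acts on $D$ through the $p$-component. Put $\cD=\underline D$ and $D(-q)=D\otimes\nu_p^q$, where $\nu_p$ is the $p$-component of $\nu$. By \eqref{eq:weil}, the sheaf attached to $D(-q)$ is the Tate twist $\cD(-q)$, compatibly with the action of $\cM$.

\subsection{Siegel units}

Let $c>1$ be prime to $6$. An elliptic curve $E$ carries a canonical function ${}_c\theta_E$ with divisor $c^2(0)-E[c]$, compatible with norms along isogenies of degree prime to $c$ \cite[Proposition 1.3]{Kat}. Evaluating it at torsion sections gives a homomorphism $\phi\mapsto{}_cg_\phi$ from the $\ZZ$-valued Schwartz functions on $(\AA_f^{(c)})^2\setminus\{0\}$ to the units on the modular curve of infinite level. It is equivariant for $\GL_2(\AA_f^{(c)})$, and its values are fixed by $\GL_2(\Zl)$ for $\ell\mid c$.

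Let $\cS_i$ be the source of this map for $c=c_i$, with $H$ acting through its $i$-th factor. Equivariance says that we have a morphism of \'etale sheaves $\underline{\cS_i}\to\mathbf G_m$ on $Y_H(V)$. The Kummer sequence turns it into a morphism $\underline{\cS_i}\to\mu_{p^n}[1]$ in the derived category.

Let $\cS$ be the group of $\ZZ$-valued Schwartz functions on the set of $v\in\AA^4$ whose two components are non-zero at $p$. We map $\cS$ to $\cS_1\otimes\cS_2$ by inserting $\phi_S$ at $S$, and $\ch(\Zl^2)$ at any other missing prime. The groups $\cS_i$ are flat over $\ZZ$. For a finite $(\ZZ/p^n)[V]$-module $F$, the tensor product of the two morphisms above therefore gives $\underline{\cS\otimes F}\to\underline F(2)[2]$. Taking $H^0$, we get
\[
\Eis_V:(\cS\otimes F)^V\longrightarrow H^2(Y_H(V),\underline F(2)).
\]
On a product of invariant elements, this is the cup product of two Siegel units and a section of $\underline F$. The map is natural in $F$ and independent of $n$. It commutes with the action of $H(\AA)$. It also commutes with restriction and trace in $V$, because it comes from a morphism of complexes of sheaves which is compatible with \'etale pullback.

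\subsection{Pushforward}

For a finite $\Zp[U]$-module $F$, let $\cC(F)$ be the group of continuous, compactly supported $F$-valued functions on $\{x\in\cX(\AA):x_p\in\cX^\circ(\Qp)\}$.

For $g\in G(\AA)$ put $H_g=H(\AA)\cap gUg^{-1}$, and let $h\in H_g$ act on $F$ as $g^{-1}hg$. The map $y\mapsto\iota(y)g$ defines a finite morphism $\iota_g:Y_H(H_g)\to Y_G(U)$ from a smooth surface to a smooth threefold. If $\Phi\in\cC(F)^U$, then $\Phi_g(v)=\Phi([v]g)$ is an element of $(\cS\otimes F)^{H_g}$. Define
\[
\Theta_U(\Phi)=\sum_{g\in H(\AA)\backslash G(\AA)/U}\iota_{g,*}\Eis_{H_g}(\Phi_g)\ \in H^4(Y_G(U),\underline F(3)).
\]
The sum is finite because $\Phi$ has compact support. Its terms do not depend on the representatives $g$, by the equivariance of $\Eis$. Passing to the limit, we define $\Theta_U$ also for finitely generated $\Zp$-modules $F$.

\begin{proposition}\label{prop:theta}
The maps $\Theta_U$ are natural in $F$ and commute with restriction and trace in $U$. If $F$ is an $\cM$-module, they also commute with the action of elements of $\cM$, and hence with the corresponding Hecke operators.
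\end{proposition}

\begin{proof}
Naturality in $F$ is clear. An element $\gamma\in\cM$ carries the term of $\Theta_U(\Phi)$ indexed by $g$ to the term of $\Theta_{\gamma U\gamma^{-1}}(\gamma\Phi)$ indexed by $g\gamma^{-1}$.

Let $U_1\subseteq U$, and write $H_{1,g}$ for the groups attached to $U_1$. The pullback of the covering $Y_G(U_1)\to Y_G(U)$ along $\iota_g$ is the disjoint union of the $Y_H(H_{1,g'})$, for $g'\in H(\AA)\backslash H(\AA)gU/U_1$. Compatibility with restriction follows, since pushforward commutes with \'etale base change.

For the trace, we may assume by linearity that $\Phi\in\cC(F)^{U_1}$ is supported over a single double coset $H(\AA)gU_1$. In the sum $\sum_{u\in U/U_1}u\,\Phi([v]gu)$, only the cosets of the elements $u=g^{-1}hg$ with $h\in H_g/H_{1,g}$ contribute. Hence $(\Tr_{U_1}^U\Phi)_g=\Tr_{H_{1,g}}^{H_g}\Phi_g$, and the claim follows from the functoriality of pushforward.

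Finally, $[U\gamma U]$ is the composite of restriction to $U\cap\gamma^{-1}U\gamma$, the action of $\gamma$, and the trace to $U$.
\end{proof}

\section{Construction of Lemma--Eisenstein classes}

\subsection{The classes and their relations}

From now on $U=K_1\times\prod_{\ell\notin\Sigma\cup\{p\}}G(\Zl)$ and $Y=Y_G(U)$. For $N$ prime to $\Sigma$, the function $\zeta_N$ identifies $Y_G(U[N])$ with $Y_{\QQ(\zeta_N)}$. Traces between these levels are then corestrictions. The letter $M$ will denote a square-free integer prime to $p$ and to $\Sigma$.

\begin{definition}
For $m\ge0$ and $0\le q\le a$, put
\[
\Phi_{M,m}=\Phi_m\cdot\prod_{\ell\mid M}\Phi^{\tame}_\ell\cdot\prod_{\ell\nmid Mp,\ \ell\notin\Sigma}\Phi^{\sph}_\ell .
\]
By Lemma \ref{lem:cong} and \eqref{eq:fq}, the function $p^{mq}\Phi_{M,m}f_q$ lies in $\cC(D(-q))^{U[Mp^m]}$. We set
\[
Z^q_{M,m}=\Theta_{U[Mp^m]}\big(p^{mq}\,\Phi_{M,m}\,f_q\big)\in H^4\big(Y_{\QQ(\zeta_{Mp^m})},\cD(3-q)\big).
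\]
\end{definition}

On these cohomology groups, $U'(p)$ and $\cP'_\ell$ will denote the base extensions of the correspondences on $Y$. For $\ell\nmid Mp$, let $\sigma_\ell\in\Gal(\QQ(\zeta_{Mp^\infty})/\QQ)$ be the arithmetic Frobenius. Let $\sigma_p$ be the element which raises $\zeta_M$ to the $p$-th power and fixes the $p$-power roots of unity.

\begin{theorem}\label{thm:relations}
The following hold with integral coefficients.
\begin{enumerate}
\item[(i)] The corestriction of $Z^q_{M,m+1}$ to $\QQ(\zeta_{Mp^m})$ is $\sigma_p^{-1}U'(p)Z^q_{M,m}$ if $m\ge1$, and $(\sigma_p^{-1}U'(p)-p^q)Z^q_{M,0}$ if $m=0$.
\item[(ii)] For a prime $\ell\nmid Mp$ outside $\Sigma$, the corestriction of $Z^q_{\ell M,m}$ to $\QQ(\zeta_{Mp^m})$ is $\ell\,\cP'_\ell(\ell^{-1-q}\sigma_\ell^{-1})Z^q_{M,m}$.
\item[(iii)] In cohomology with coefficients in $(\cD/p^m)(3-q)$, we have $Z^q_{M,m}=(-2)^q\,Z^0_{M,m}\cup\zeta_{p^m}^{\otimes(-q)}$.
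\end{enumerate}
\end{theorem}

\begin{proof}
For a scalar-valued function $\Phi$ and $g\in\cM$, formula \eqref{eq:fq} and the definition of $D(-q)$ give
\begin{equation}\label{eq:twist}
g(\Phi f_q)=\|\mu(g)\|^q\,(g\Phi)\,f_q .
\end{equation}
We have $\|\mu(g)\|=p$ for the elements defining $U'(p)$, and $\|\mu(g)\|=\ell^k$ for those occurring in the coefficient of $X^k$ in $\cP'_\ell$. By \eqref{eq:weil}, the corresponding Hecke operators of level $U[Mp^m]$ are the base extensions of those of level $U$, multiplied by $\sigma_p^{-1}$ and by $\sigma_\ell^{-k}$ respectively. So (i) and (ii) are the images of Propositions \ref{prop:wild} and \ref{prop:tame} under $\Theta$.

On $U[Mp^m]$ the character $\nu_p$ is trivial modulo $p^m$. The identity map $D/p^m\to D(-q)/p^m$ is therefore equivariant, and on sheaves it is multiplication by $\zeta_{p^m}^{\otimes(-q)}$. So (iii) is the image of Lemma \ref{lem:cong} under $\Theta$.
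\end{proof}

\subsection{Comparison with the original definition}

This subsection is needed only to recognise the classes. We use the following theorem of Kings \cite[Theorem 4.7.1]{Kin}, normalised as in \cite[Theorems 4.4.4 and 4.5.1]{KLZ}. Let $k\ge0$, and let $\phi$ be a Schwartz function on $(\AA_f^{(c)})^2$ with $p$-component $\ch((0,1)+p^n\Zp^2)$, where $n\ge1$ and $p\nmid c$. Then the integral \'etale Eisenstein class of weight $k$ attached to $c$ and $\phi$ is the image of the function $v\mapsto\phi(v)v_p^{\otimes k}$ under the one-variable version of the map $\Eis$. After inverting $p$, it is $c^2-c^{-k}\diag(c,c)^{-1}$ applied to the \'etale realisation of Beilinson's Eisenstein symbol.

\begin{proposition}\label{prop:compare}
The class $Z^q_{M,m}$ is the Lemma--Eisenstein class ${}_{c_1,c_2}z^{[a,b,q,r]}_{\text{\upshape\'et},M,m,1}$ of \cite[\S8.4.6]{LSZ}.
\end{proposition}

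\begin{proof}
We recall the definition of the latter class. Let $K'\subset G(\Zp)$ be the group of elements which are congruent to $1$ modulo $p^m$ and fix $e_3,e_4$ modulo $p^{\max(m,1)}$. Start at the level obtained from $U[Mp^m]$ by putting $K'$ at $p$, and take the following local data.
\begin{itemize}
\item For $\ell\nmid Mp$: $g_\ell=1$, $W_\ell=H(\Zl)$ and $\phi_\ell=\ch(\Zl^4)$.
\item For $\ell\mid M$: either $g_\ell=1$ with sign $+$, or $g_\ell=\eta(1/\ell)$ with sign $-$. The group $W_\ell$ is the stabiliser of $v_0\bmod\ell^2$ in $H(\Zl)[\ell]$, and $\phi_\ell=\ch(v_0W_\ell)$.
\item At $p$: $g_p=\eta(1)$, $W_p=H(\Qp)\cap K'$ and $\phi_p=\ch(v_0W_p)$.
\end{itemize}
One forms the product of the Eisenstein classes of weights $a+b-q-r$ and $a-q+r$ attached to $\phi$, and maps its coefficients to $D(-q)$ by the branching map. One then takes the trace from $W$ to $H_g$, applies $\iota_{g,*}$, and sums over $g$ with signs. Finally one applies $\tau^{-m}$ and takes the trace to $U[Mp^m]$.

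The branching map is the $H(\Zp)$-equivariant map sending $v_1^{\otimes(a+b-q-r)}\otimes v_2^{\otimes(a-q+r)}$ to $f_q([v])$ for $v=v_0$. By equivariance it does so on the whole support of $\phi_p$. By Kings' theorem, the class formed in the first step is thus $\Eis_W(\phi f_q)$.

At each $\ell\mid Mp$, the groups $W_\ell$ and $H_{g,\ell}$ have the same intersection with the stabiliser $Q$ of $v_0$. At $p$ the two groups are equal, since $\eta(1)$ normalises $K'$. For $\ell\mid M$ both intersections are $Q(\Zl)[\ell]$, since
\[
\eta(1/\ell)^{-1}\lambda(s)n(0,y,z)\eta(1/\ell)=\lambda(s)\,n\big((1-s^{-1})/\ell,\,y,\,z\big).
\]
The trace of $\phi_\ell$ is therefore $\ch(v_0H_{g,\ell})$. This is the function $\Phi_g$ attached to the characteristic function $\Phi$ of the orbit of $x_0g_\ell$ under the level group. So the signed sum is $\Theta$ of a function with local factors $\Phi_\ell^{\sph}$, $\Phi_\ell^{\tame}$ and $\ch(x_0\eta(1)K')f_q$.

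By \eqref{eq:twist}, $\tau^{-m}$ sends the last factor to $p^{mq}\ch(x_0\eta(p^{-m})K'')f_q$, where $K''=\tau^{-m}K'\tau^m\subseteq K_1[p^m]$. The group $K''$ contains every element of $K_1[p^m]$ fixing $e_3$ and $e_4$, and hence the stabiliser of $x_0\eta(p^{-m})$ in $K_1[p^m]$. The trace to $K_1[p^m]$ is therefore $p^{mq}\Phi_mf_q$. Proposition \ref{prop:theta} completes the proof.
\end{proof}

\section{Mapping to Galois cohomology}

\subsection{The ordinary part}

Put $B^i=H^i(Y_{\Qbar},\cD(3))$, a finitely generated $\Zp$-module, and $F_m=\QQ(\zeta_{Mp^m})$. Let $e=\lim_kU'(p)^{k!}$ be the ordinary idempotent on $B^3\oplus B^4$. The endomorphism $U'(p)$ generates a finite $\Zp$-algebra, so both $e$ and $U'(p)^{-1}e$ are polynomials in $U'(p)$ over $\Zp$. Write $e=E(U'(p))$.

For a class $Z\in H^4(Y_{F_m},\cD(3-q))$, let $\bar Z$ be its image in $B^4(-q)$. If $\bar Z=0$, the Hochschild--Serre spectral sequence gives a class $\AJ(Z)\in H^1(F_m,B^3(-q))$. It is obtained modulo each $p^n$ and then by passage to the limit, which is permitted because the geometric cohomology groups modulo $p^n$ are finite. If we know only that $e\bar Z=0$, we put
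\[
\AJ^{\ord}(Z)=e\,\AJ\big(E(U'(p))Z\big)\in H^1(F_m,eB^3(-q)).
\]
This does not depend on the choice of $E$. It commutes with corestriction, Hecke operators and the Galois action. It is the same as applying the ordinary projector to $Z$ and then applying $\AJ$, as is done in \cite{LSZ}.

\begin{lemma}
For $m\ge1$ we have $e\bar Z^q_{M,m}=0$.
\end{lemma}

\begin{proof}
The submodules $H^0(F_j,B^4(-q))$ increase with $j$, so they are constant for large $j$. From that point on, each corestriction is multiplication by $p$. Hence the corestriction of $\bar Z^q_{M,m+k}$ to $F_m$ tends to $0$ as $k\to\infty$. By Theorem \ref{thm:relations}(i) it equals $(\sigma_p^{-1}U'(p))^k\bar Z^q_{M,m}$, and $\sigma_p$ has finite order.
\end{proof}

We may therefore define
\begin{align*}
z^q_{M,m}&=\tfrac1M\big(\sigma_pU'(p)^{-1}\big)^m\AJ^{\ord}\big(Z^q_{M,m}\big)\qquad(m\ge1),\\
z^q_{M,0}&=\tfrac1M\,\sigma_pU'(p)^{-1}\AJ^{\ord}\big((\sigma_p^{-1}U'(p)-p^q)Z^q_{M,0}\big).
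\end{align*}
The second formula makes sense because the argument of $\AJ^{\ord}$ is the corestriction of $Z^q_{M,1}$.

\begin{proposition}\label{prop:universal}
There are classes $\mathbf z_M\in H^1_{\Iw}(\QQ(\zeta_{Mp^\infty}),eB^3)$ with the following properties. For $m\ge0$ and $0\le q\le a$, the image of $(-2)^q\mathbf z_M$ in $H^1(F_m,eB^3(-q))$ is $z^q_{M,m}$. For a prime $\ell\nmid Mp$ outside $\Sigma$, we have $\cores\mathbf z_{\ell M}=\cP'_\ell(\ell^{-1}\sigma_\ell^{-1})\mathbf z_M$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:relations}(i), the sequence $\mathbf z^q_M=(z^q_{M,m})_{m\ge0}$ is compatible under corestriction. Put $\mathbf z_M=\mathbf z_M^0$. The relation in $\ell$ is Theorem \ref{thm:relations}(ii) with $q=0$; the factor $\ell$ there is cancelled by the factor $1/(\ell M)$.

Let $B^3_n=H^3(Y_{\Qbar},(\cD/p^n)(3))$, so that $B^3=\varprojlim_nB^3_n$. Restricting a double inverse limit to its diagonal gives
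\[
H^1_{\Iw}\big(\QQ(\zeta_{Mp^\infty}),B^3(-q)\big)=\varprojlim_mH^1\big(F_m,B^3_m(-q)\big).
\]
In these terms, twisting by $\zeta^{-q}$ is cup product with $\zeta_{p^m}^{\otimes(-q)}$ on the $m$-th term. For $m\ge1$ we have $z^q_{M,m}=\frac1M\sigma_p^m\AJ(h_m(U'(p))Z^q_{M,m})$, for a polynomial $h_m$ over $\Zp$ which does not depend on $q$. Each of these operations is compatible with reduction modulo $p^m$, and commutes with that cup product. Theorem \ref{thm:relations}(iii) now shows that $\mathbf z^q_M$ is the twist of $(-2)^q\mathbf z_M$.
\end{proof}

\subsection{The Euler system}

Let $\Pi$ be a non-endoscopic cuspidal automorphic representation of $G$, unramified outside $S$, whose component at infinity is a discrete series of weight $(k_1,k_2)=(a+b+3,a+3)$. Put $w=k_1+k_2-3$ and $\Pi'=\Pi_f\otimes\|\mu\|^{(3-w)/2}$. For $\ell\notin S$, define $P_\ell(X)$ by $P_\ell(\ell^{-s})^{-1}=L(\Pi_\ell,s-\frac w2)$. It is the eigenvalue of $\cP'_\ell(X)$ on the spherical vector of the dual of $\Pi'_\ell$.

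By results of Taylor, Weissauer and Xu \cite{Tay,Wei,Xu}, the geometric cohomology of $\cD(3)\otimes\Qbar_p$ in degree $3$, at infinite level, has a direct summand $\Pi'^*\otimes W_\Pi^*$. Here $W_\Pi$ is a Galois representation of dimension four, with $\det(1-X\operatorname{Frob}_\ell^{-1}\mid W_\Pi)=P_\ell(X)$ for $\ell\notin S\cup\{p\}$.

Assume that $\Pi$ is good ordinary at $p$, meaning that $P_p(X)$ has a reciprocal root $\alpha$ which is a $p$-adic unit. Choose $v_\alpha\in\Pi'$ fixed by $K_S$, by $G(\Zl)$ for $\ell\notin S\cup\{p\}$, and by the Siegel parahoric subgroup at $p$, and on which the Hecke operator of $\tau$ acts as $\alpha$. Pairing with $v_\alpha$ gives a Galois-equivariant map
\[
\pi:B^3\longrightarrow T_\Pi^*\subset W_\Pi^*,
\]
where $T^*_\Pi$ is the lattice generated by the image. It intertwines $\cP'_\ell(X)$ with $P_\ell(X)$, and $U'(p)$ with $\alpha$. Put
\[
{}_{c_1,c_2}z^{[\Pi,q,r]}_{M,m}=\pi(z^q_{M,m})\in H^1\big(\QQ(\zeta_{Mp^m}),T_\Pi^*(-q)\big).
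\]
By Proposition \ref{prop:compare}, these are the classes of \cite[Definition 10.5.3]{LSZ}. (The operator called $U'(p)$ there is taken at level $U[Mp^m]$, and so is our $\sigma_p^{-1}U'(p)$.)

\begin{theorem}[Loeffler--Skinner--Zerbes]\label{thm:main}
Let $0\le r\le b$, and let $M$ be square-free and prime to $pc_1c_2$ and to $S$.
\begin{enumerate}
\item[(a)] There is a unique class
\[
{}_{c_1,c_2}z^{[\Pi,r]}_{\Iw,M}\in H^1_{\Iw}\big(\QQ(\zeta_{Mp^\infty}),T_\Pi^*\big)
\]
such that, for all $m\ge0$ and $0\le q\le a$, the image of $(-2)^q\,{}_{c_1,c_2}z^{[\Pi,r]}_{\Iw,M}$ in $H^1(\QQ(\zeta_{Mp^m}),T_\Pi^*(-q))$ is ${}_{c_1,c_2}z^{[\Pi,q,r]}_{M,m}$.
\item[(b)] For every prime $\ell\nmid Mpc_1c_2$ outside $S$,
\[
\cores^{\QQ(\zeta_{\ell Mp^\infty})}_{\QQ(\zeta_{Mp^\infty})}\Big({}_{c_1,c_2}z^{[\Pi,r]}_{\Iw,\ell M}\Big)=P_\ell(\ell^{-1}\sigma_\ell^{-1})\cdot{}_{c_1,c_2}z^{[\Pi,r]}_{\Iw,M}.
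\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply $\pi$ to Proposition \ref{prop:universal}. Uniqueness follows from the case $q=0$ of (a).
\end{proof}

\begin{remark}
The proof uses nothing about $\Pi$ beyond the existence of $\pi$. In particular it does not use genericity, temperedness, or the vanishing of $H^0(\QQ^{\mathrm{ab}},W_\Pi^*)$. The local conditions and Selmer group bounds that follow the theorem in \cite{LSZ} concern these same classes, and we do not reprove them.
\end{remark}

\end{document}
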